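# A SHORT PROOF OF ADMISSIBILITY IN THE PREDICTION OF POISSON COUNTS

Claude

*Autonomous unpublished manuscript*

Komaki's admissibility theorem for Bayesian predictive distributions of independent Poisson counts under the Kullback–Leibler loss is given an elementary proof. The Cauchy–Schwarz inequality and the Laplace transform of the gamma distribution reduce the theorem, including its boundary case, to the divergence of the harmonic series. The accompanying dominance theorem is derived from Taylor's formula.

**1. Introduction.** Let $x=(x_1,\dots,x_d)$ be observed counts and $y=(y_1,\dots,y_d)$ future counts. Given $\lambda\in[0,\infty)^d$, all $2d$ counts are independent, with

$$p(x|\lambda)=\prod_{i=1}^d e^{-a\lambda_i}\frac{(a\lambda_i)^{x_i}}{x_i!},\qquad p(y|\lambda)=\prod_{i=1}^d e^{-b\lambda_i}\frac{(b\lambda_i)^{y_i}}{y_i!},$$

where $a,b>0$ are known. A predictive distribution $q$ assigns to each $x$ a probability function $q(y;x)$ of $y$. Its Kullback–Leibler risk is

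$$R(\lambda,q)=E\left[\log\frac{p(y|\lambda)}{q(y;x)}\,\middle|\,\lambda\right].$$

It is admissible if no predictive distribution has a risk that is nowhere larger and somewhere smaller. A prior $\pi$ with posterior $\pi(d\lambda|x)$ yields the Bayesian predictive distribution

$$p_\pi(y|x)=\int p(y|\lambda)\,\pi(d\lambda|x).$$

Komaki (2004) studied a family of improper priors that contains the Jeffreys prior. His main theorem states that $p_\pi$ is admissible when a certain exponent of the prior is at most one. He also showed that $p_\pi$ is dominated when the exponent exceeds one.

His admissibility proof follows Blyth (1951). It establishes the continuity of risk functions, reduces the problem to the total counts, and writes the predictive risk as a time integral of estimation risks. The integrand is then bounded, along the lines of Ghosh and Yang (1988), for priors truncated by the logarithmic cutoffs of Brown and Hwang (1982). Blyth's method with a time integral and these cutoffs is also used by Brown, George and Xu (2008) for Normal models and by Komaki (2021) for nonhomogeneous Poisson processes. Komaki (2026) treats Gamma models by Blyth's method and a time integral.

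The proof given here needs none of these steps. We average the risk inequality of a competitor with exponential weights and obtain a difference inequality whose only solution is zero. This strategy is modeled on the differential inequalities of Hodges and Lehmann (1951) and Karlin (1958) for estimation under quadratic loss.

Section 2 contains the admissibility theorem and its proof. Section 3 contains a short proof of the dominance theorem. Section 4 discusses the scope of the argument and its antecedents. Two elementary lemmas are verified in the Appendix, and no result of the cited papers is assumed.

**2. Admissibility of the Bayesian predictive distributions.** Write $\tilde x=\sum_i x_i$, $\tilde y=\sum_i y_i$, $\tilde\beta=\sum_i\beta_i$, $\mu=\sum_i\lambda_i$ and $\rho=a/(a+b)$. The priors in question are

$$\pi(d\lambda)=\pi_{\alpha,\beta}(d\lambda)\propto\mu^{-\alpha}\prod_{i=1}^d\lambda_i^{\beta_i-1}\,d\lambda,\qquad \beta_i>0,\quad \gamma:=\tilde\beta-\alpha>0. \tag{1}$$

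We first rederive the known form of $p_\pi$ and check that its risk is finite.

THEOREM 1. *For the prior* (1),

$$p_\pi(y|x)=\rho^{\tilde x+\gamma}(1-\rho)^{\tilde y}\,\frac{\Gamma(\tilde x+\tilde y+\gamma)}{\Gamma(\tilde x+\gamma)}\cdot\frac{\Gamma(\tilde x+\tilde\beta)}{\Gamma(\tilde x+\tilde y+\tilde\beta)}\prod_{i=1}^d\frac{\Gamma(x_i+y_i+\beta_i)}{\Gamma(x_i+\beta_i)\,y_i!}, \tag{2}$$

*and $R(\lambda,p_\pi)<\infty$ for every $\lambda$.*

PROOF. Put $w=\lambda/\mu$. Integrating $p(y|\lambda)=e^{-b\mu}(b\mu)^{\tilde y}\prod_i(w_i^{y_i}/y_i!)$ against the posterior in Lemma 1 below gives (2). Since $\log\Gamma(k+c)=O(1+k^2)$ on the integers $k\ge0$ for fixed $c>0$, we have $-\log p_\pi(y|x)=O(1+\tilde x^2+\tilde y^2)$. Hence $R(\lambda,p_\pi)\le E[-\log p_\pi(y|x)|\lambda]<\infty$. □

LEMMA 1. *The constant factor in* (1) *can be chosen so that*

$$\int e^{-a\mu/l}\,\pi(d\lambda)=l^\gamma\qquad(l>0). \tag{3}$$

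*For every $x$, the marginal $m(x)=\int p(x|\lambda)\,\pi(d\lambda)$ is positive and finite. Under the posterior, $\mu$ and $w$ are independent, $\mu$ is gamma with shape $\tilde x+\gamma$ and rate $a$, and $w$ is Dirichlet with parameter $x+\beta$.*

Lemma 1 is proved in the Appendix. We use the normalization (3) from now on. The next statement is the main theorem, Theorem 3 of Komaki (2004).

THEOREM 2. *Let $d\ge1$, $a,b>0$, $\beta_i>0$ for all $i$, and $0<\gamma\le1$. If a predictive distribution $q$ satisfies $R(\lambda,q)\le R(\lambda,p_\pi)$ for all $\lambda\in(0,\infty)^d$, then $q=p_\pi$. In particular, $p_\pi$ is admissible among all predictive distributions.*

PROOF. Put

$$u(x,y)=\sqrt{\frac{q(y;x)}{p_\pi(y|x)}}-1.$$

Both risks are finite, so they can be subtracted. From $\log t\le2(\sqrt t-1)$ we get

$$0\le R(\lambda,p_\pi)-R(\lambda,q)=E\left[\log\frac{q(y;x)}{p_\pi(y|x)}\,\middle|\,\lambda\right]\le2E[u|\lambda]. \tag{4}$$

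Let $E[\,\cdot\,|x]$ denote expectation over $(\lambda,y)$ with distribution $\pi(d\lambda|x)\,p(y|\lambda)$. Under it $y$ has distribution $p_\pi(\cdot|x)$, so $E[(1+u)^2|x]=\sum_y q(y;x)=1$. Therefore

$$H(x):=E[u^2|x]=-2E[u|x]\le2, \tag{5}$$

where the bound holds because $u\ge-1$. We must show that $H$ vanishes identically.

For $l=1,2,\dots$, let $g_l=e^{-a\mu/l}$. The Laplace transform of the gamma posterior gives

$$G_l(x):=E[g_l|x]=\left(\frac{l}{l+1}\right)^{\tilde x+\gamma},\qquad E[g_l^2|x]=\left(\frac{l}{l+2}\right)^{\tilde x+\gamma}=G_l(x)\,G_{l+1}(x).$$

Together with (3), this yields

$$\operatorname{Var}(g_l|x)=G_l\,(G_{l+1}-G_l),\qquad \sum_x m\,G_l=l^\gamma, \tag{6}$$

where the argument $x$ is suppressed. Define

$$A_l=\sum_x m\,G_lH.$$

This sequence is nonnegative and nondecreasing, and it is finite by (5) and (6).

Integrate (4) against the finite measure $g_l\,\pi(d\lambda)$. Since $u\ge-1$, the order of integration can be changed. Using (5), (6) and $\operatorname{Var}(u|x)\le H$, we obtain

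$$\begin{aligned}0\le\sum_x m\,E[g_lu|x]&=\sum_x m\,\{G_l\,E[u|x]+\operatorname{Cov}(g_l,u|x)\}\\&\le-\frac{A_l}{2}+\sum_x m\sqrt{G_l\,(G_{l+1}-G_l)\,H}.\end{aligned}$$

Apply the Cauchy–Schwarz inequality to the last sum in two ways, grouping $H$ first with $G_l$ and then with $G_{l+1}-G_l$. By (6), the results are

$$A_l^2\le4A_l\,\{(l+1)^\gamma-l^\gamma\}\qquad\text{and}\qquad A_l^2\le4\,l^\gamma\,(A_{l+1}-A_l). \tag{7}$$

Because $\gamma\le1$, the first inequality gives $A_l\le4$ for all $l$, and the second gives

$$A_{l+1}-A_l\ge\frac{A_1^2}{4l}.$$

The harmonic series diverges, so $A_1=0$. As $m(x)G_1(x)>0$ for every $x$, it follows that $H\equiv0$, that is, $q=p_\pi$. □

**3. Improvement on the Jeffreys prior.** The condition $\gamma\le1$ cannot be relaxed. This is Theorem 4 of Komaki (2004), which he proved by differentiating a Poisson expectation of log-gamma functions. We obtain it by conditioning on the total count.

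THEOREM 3. *Let $\pi=\pi_{\alpha,\beta}$ have $\gamma>1$, and let $\pi_*=\pi_{\tilde\beta-1,\beta}$. Then $R(\lambda,p_{\pi_*})<R(\lambda,p_\pi)$ for every $\lambda\in[0,\infty)^d$.*

PROOF. Put $c=\gamma-1$ and $N=\tilde x+\tilde y$. The prior $\pi_*$ has the same $\beta$ as $\pi$ and has exponent $1$ in place of $\gamma$. Thus (2) gives

$$r:=\frac{p_\pi(y|x)}{p_{\pi_*}(y|x)}=\rho^c\binom{N+c}{\tilde y}\bigg/\binom{N}{\tilde y}.$$

Given $N$, the count $\tilde y$ is binomial with $N$ trials and success probability $1-\rho$. Hence, by Lemma 2 below,

$$E[r|N,\lambda]=\sum_{k=0}^N\binom{N+c}{k}\rho^{N+c-k}(1-\rho)^k<1.$$

Consequently $R(\lambda,p_{\pi_*})-R(\lambda,p_\pi)=E[\log r|\lambda]\le E[r|\lambda]-1<0$. □

LEMMA 2. *For $c>0$, $0<\rho<1$ and every integer $N\ge0$,*

$$\sum_{k=0}^N\binom{N+c}{k}\rho^{N+c-k}(1-\rho)^k<1.$$

Lemma 2 is proved in the Appendix.

The Jeffreys prior $\pi_{\mathrm J}$ is (1) with $\alpha=0$ and all $\beta_i=1/2$, so that $\gamma=d/2$. Komaki's shrinkage prior $\pi_{\mathrm S}$ has the same $\beta$ and $\alpha=d/2-1$, so that $\gamma=1$. Theorems 2 and 3 therefore give the following.

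COROLLARY 1. *For a prior of the form* (1), *$p_\pi$ is admissible if and only if $\gamma\le1$. In particular, $p_{\pi_{\mathrm J}}$ is admissible for $d\le2$, while for $d\ge3$ it is dominated by the admissible predictive distribution $p_{\pi_{\mathrm S}}$.*

**4. Some remarks and discussion.**

4.1. *Scope of the argument.* In the proof of Theorem 2, the distribution of $y$ matters only through the positivity of $p_\pi$ and the finiteness of its risk. The proof therefore applies unchanged when $y_i$ has mean $b_i\lambda_i$ with unequal $b_i>0$. Indeed, with $b=\max_i b_i$, the Bayesian predictive distribution is then at least $\prod_i(b_i/b)^{y_i}$ times (2), so it is positive and has finite risk.

The boundary case $\gamma=1$ is where Blyth's method calls for a careful choice of priors. With the exponential weights $g_l$, the first inequality in (7) alone gives $A_l\to0$ when $\gamma<1$, but only boundedness when $\gamma=1$. The second inequality shows that boundedness is enough. It is available because of the variance identity in (6), which links consecutive weights.

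4.2. *Antecedents.* Theorems 1–3 are due to Komaki (2004), and the contribution of this paper is the proofs of Theorems 2 and 3. We have not found these proofs in the literature, but several of their ingredients are classical.

Averaging a risk inequality against finite approximations to an improper prior is Blyth's (1951) idea. Hodges and Lehmann (1951) and Karlin (1958) turned the existence of a better estimator into a differential inequality by means of the Cauchy–Schwarz inequality. The second inequality in (7) is a discrete analogue, with $\sum_l l^{-\gamma}$ in the role of Karlin's divergent integral. The step (4) is the standard device for passing from the Kullback–Leibler divergence to the Hellinger distance, whose square is $H$.

Eaton (1992) controlled Bayes risk differences by the posterior variance of a weight function and related admissibility to the recurrence of a Markov chain. Hobert and Robert (1999) studied that recurrence for Poisson observations with improper gamma priors. Those results concern quadratically regular problems, such as the estimation of bounded functions of the parameter, rather than the unbounded loss considered here.

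Finally, Li and Komaki (2026) proved dominance in Gamma models by a beta–gamma coupling and the conditional Jensen inequality. The proof of Theorem 3 is similar in spirit, with binomial thinning as the coupling.

## APPENDIX

PROOF OF LEMMA 1. In the coordinates $(\mu,w)$ we have $d\lambda=\mu^{d-1}\,d\mu\,dw_1\cdots dw_{d-1}$. Hence a constant multiple of (1) is

$$\pi(d\lambda)=\frac{a^\gamma}{\Gamma(\gamma)}\,\mu^{\gamma-1}\,d\mu\;\nu_\beta(dw),$$

where $\nu_\beta$ is the Dirichlet distribution with parameter $\beta$ (a point mass if $d=1$). The gamma integral gives (3). Multiplying by $p(x|\lambda)=e^{-a\mu}(a\mu)^{\tilde x}\prod_i(w_i^{x_i}/x_i!)$ produces a positive finite multiple of the product of the stated gamma and Dirichlet distributions. □

PROOF OF LEMMA 2. The sum is the Taylor polynomial of degree $N$ of $t^{N+c}$ about $t=\rho$, evaluated at $t=1$. One minus the sum is thus the Lagrange remainder

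$$\frac{c(c+1)\cdots(c+N)}{(N+1)!}\,\xi^{c-1}(1-\rho)^{N+1}$$

for some $\xi\in(\rho,1)$, and this is positive. □
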